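\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\calN}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Asymptotics for rank and crank moments]{A Short Proof of the Asymptotics for Rank and Crank Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Mahlburg, and Rhoades determined the first two asymptotic terms of every even moment of the partition rank and crank. This paper gives a short proof of their formulas, with the same error terms, that treats both statistics and all moments at once. We deduce from the Hardy-Ramanujan formula that $p(n-h)/p(n)$ is close to the real part of a geometric sequence in $h$. It then suffices to evaluate a Lambert series at one pair of conjugate points, which is done with the residue theorem.
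\end{abstract}

\maketitle

\section{Introduction and statement of results}

Many generating functions in the theory of partitions are obtained by multiplying a series of moderate growth by Euler's product
\[
P(q):=\sum_{n\geq 0}p(n)q^n=\prod_{n\geq 1}\frac{1}{1-q^n},
\]
where $p(n)$ counts the partitions of $n$. The size of $p(n)$ itself has been known since the work of Hardy and Ramanujan \cite{HR}, a weak form of whose formula is
\begin{equation}\label{eqn:HR}
p(n)=\frac{\pi^2e^{y_n}}{6\sqrt3\,y_n^2}\left(1-\frac1{y_n}+O\left(\frac1n\right)\right),
\qquad y_n:=\frac{\pi}{6}\sqrt{24n-1}.
\end{equation}

Two such products arose from the search for a combinatorial account of Ramanujan's congruences modulo $5$, $7$, and $11$. Dyson's {\it rank} \cite{Dy} is the largest part of a partition minus its number of parts. The {\it crank} of Andrews and Garvan \cite{AndG} is the largest part if the partition has no ones; if there are $o>0$ ones, it is $\mu-o$, where $\mu$ counts the parts exceeding $o$. Write $\calN_1(m,n)$ for the number of partitions of $n$ with crank $m$, and $\calN_3(m,n)$ for the number with rank $m$. With the customary modification of the crank counts at $n=1$, it is shown in \cite{AndG, AS} that for $a\in\{1,3\}$
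\begin{equation}\label{eqn:gen}
\sum_{n\geq0}\sum_{m\in\Z}\calN_a(m,n)x^mq^n=P(q)L_a(x;q),
\end{equation}
where $L_a$ is the Lambert series
\begin{equation}\label{eqn:L}
L_a(x;q):=(1-x)\sum_{j\in\Z}\frac{(-1)^jq^{j(aj+1)/2}}{1-xq^j}.
\end{equation}

Atkin and Garvan \cite{AG} initiated the study of the {\it crank} and {\it rank moments}
\[
M_{2k}(n):=\sum_{m\in\Z}m^{2k}\calN_1(m,n),\qquad
N_{2k}(n):=\sum_{m\in\Z}m^{2k}\calN_3(m,n).
\]
Garvan conjectured that for $k\geq1$ these are asymptotically equal, with the crank moment always the larger. Bringmann and Mahlburg \cite{BM} predicted in addition the growth of both moments and of their difference $D_{2k}(n):=M_{2k}(n)-N_{2k}(n)$. The asymptotic assertions were established by Bringmann, Mahlburg, and Rhoades through the next two theorems, of which we give a new proof. Let $B_r(x)$ be the Bernoulli polynomials, and put
\[
\xi_{2k}:=2(-1)^kB_{2k}(1/2)\quad(k\geq0),\qquad \xi_{-2}:=0.
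\]

\begin{theorem}[\cite{BMR}]\label{thm:crank}
For each integer $k\geq0$, as $n\to\infty$,
\begin{align*}
M_{2k}(n)={}&\pi\xi_{2k}(24n-1)^{k-3/4}I_{3/2}(y_n)\\
&+\widetilde{\xi}_{2k}(24n-1)^{k-5/4}I_{1/2}(y_n)+O\left(n^{k-2}e^{y_n}\right),
\end{align*}
where $I_\nu$ is the modified Bessel function and
\[
\widetilde{\xi}_{2k}:=-3(2k)(2k-3)\xi_{2k}-\frac14(2k)(2k-1)\xi_{2k-2}.
\]
\end{theorem}

\begin{theorem}[\cite{BMR}]\label{thm:rank}
For each integer $k\geq0$, as $n\to\infty$,
\begin{align*}
N_{2k}(n)={}&\pi\xi_{2k}(24n-1)^{k-3/4}I_{3/2}(y_n)\\
&+\widetilde{\lambda}_{2k}(24n-1)^{k-5/4}I_{1/2}(y_n)+O\left(n^{k-2}e^{y_n}\right),
\end{align*}
where
\[
\widetilde{\lambda}_{2k}:=-3(2k)(2k-3)\xi_{2k}-\frac34(2k)(2k-1)\xi_{2k-2}.
\]
\end{theorem}

\begin{remark}
The exponential generating function of the numbers $B_r(1/2)$ is $(u/2)/\sinh(u/2)$. Taking $u=2\pi is$ gives, for $|s|<1$,
\begin{equation}\label{eqn:phi}
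\varphi(s):=\frac{\pi s}{\sin\pi s}=\sum_{k\geq0}\frac{\xi_{2k}}{2}\,\frac{(2\pi s)^{2k}}{(2k)!}.
\end{equation}
Since $\varphi(s)=\prod_{j\geq1}(1-s^2/j^2)^{-1}$, we see that $\xi_{2k}>0$ for $k\geq0$.
\end{remark}

\begin{corollary}[\cite{BMR}]\label{cor:conj}
For each $k\geq1$, as $n\to\infty$,
\begin{align*}
M_{2k}(n)&\sim N_{2k}(n)\sim\alpha_{2k}\,n^kp(n),\\
D_{2k}(n)&\sim k(2k-1)\xi_{2k-2}(24n-1)^{k-5/4}I_{1/2}(y_n)\sim\beta_{2k}\,n^{k-1/2}p(n),
\end{align*}
with the positive constants
\[
\alpha_{2k}:=(-24)^kB_{2k}(1/2),\qquad
\beta_{2k}:=\frac{\sqrt6}{\pi}\,2k(2k-1)(-24)^{k-1}B_{2k-2}(1/2).
\]
\end{corollary}

\begin{remark}
As in \cite{BMR}, this yields $M_{2k}(n)>N_{2k}(n)$ for all sufficiently large $n$. The inequality for every $n$ is a separate, later theorem of Garvan \cite{Gar}.
\end{remark}

The proof in \cite{BMR} applies the circle method to products of $P(q)$ with Eisenstein series. It solves recurrences for the crank moments and their triple products, and reaches the rank through the rank-crank PDE of \cite{AG}. The same authors later obtained much smaller error terms from the transformation laws of mock Jacobi forms \cite{BMR2}, and Waldherr \cite{Wal} extended that method to higher ranks. The most direct earlier argument known to us is that of Bringmann and Mahlburg \cite{BM2}, which also covers odd positive moments. It passes to symmetrized moments and expands their Lambert series by Mittag-Leffler theory, with separate work for the moments of small order. It then carries out Wright's circle method, which requires estimates on a major and a minor arc and an approximation of the resulting integrals by Bessel functions.

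Our proof takes only \eqref{eqn:HR} and \eqref{eqn:gen} from the theory of partitions. Formula \eqref{eqn:HR} was of course found by the circle method, but it contains no information about ranks or cranks, and we need no further use of that method or of modularity. The key observation, made in Section \ref{sec:products}, is that
\[
\frac{p(n-h)}{p(n)}\approx\re\left(e^{-zh}\right)
\]
for a single complex number $z$ depending on $n$, with an error small enough to detect the second asymptotic term. Thus the coefficient of $q^n$ in $P(q)F(q)$ is approximately $p(n)$ times the average of $F(e^{-z})$ and $F(e^{-\bar z})$. In Section \ref{sec:Lambert} we compute these values for $F=L_a$ from one residue, and in Section \ref{sec:proof} we read off the moments.

Several ingredients have precedents. Expansions of shifted partition numbers were applied to the individual counts $\calN_a(m,n)$ by Zhou \cite{Zh} and by Liu and Zhou \cite{LZ}. A general saddle-point treatment of products $P(q)F(q)$ was given by Grabner, Knopfmacher, and Wagner \cite{GKW}; Corollary \ref{cor:transfer} may be viewed as a two-point substitute for the saddle-point integral, and we have not seen it elsewhere. The idea of handling all moments together as Taylor coefficients comes from \cite{BMR2}, where the main term in \eqref{eqn:residue} also appears. Summing series such as \eqref{eqn:L} by residues goes back at least to Watson \cite{Wat}.

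\section{Asymptotics for products with $P(q)$}\label{sec:products}

From now on $n$ is sufficiently large, and we write
\[
X:=\sqrt{24n-1},\qquad y:=y_n=\frac{\pi X}{6},\qquad t:=\frac{2\pi}{X},\qquad
z:=t\left(1-\frac2y+\frac{i}{\sqrt y}\right).
\]
Note that $y^{-2}$ and $t^2$ are both of order $1/n$, and that $z/t\to1$. We set $p(m):=0$ for $m<0$. The implied constants in this section and the next are absolute.

\begin{lemma}\label{lem:ratio}
Uniformly for all integers $h\geq0$,
\[
\frac{p(n-h)}{p(n)}=\frac{e^{-zh}+e^{-\bar zh}}{2}+O\left(\frac{e^{-th/2}}{n}\right).
\]
\end{lemma}

\begin{proof}
Put $v:=th$. The main term on the right is then
\begin{equation}\label{eqn:cos}
e^{-v}e^{2v/y}\cos\left(v/\sqrt y\right),
\end{equation}
and for $h<n$ we have $y_{n-h}=y\sqrt{1-2v/y}$.

Suppose first that $v\leq\sqrt y$. Then $h\leq n/2$ and
\[
y_{n-h}=y-v-\frac{v^2}{2y}+O\left(\frac{v^3}{y^2}\right),
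\]
so \eqref{eqn:HR} gives
\begin{align*}
\frac{p(n-h)}{p(n)}
&=\frac{e^{y_{n-h}-y}}{1-2v/y}\left(1+O\left(\frac{1+v}{y^2}\right)\right)\\
&=e^{-v}\left(1+\frac{2v}{y}-\frac{v^2}{2y}+O\left(\frac{(1+v)^4}{y^2}\right)\right).
\end{align*}
The last line is also the Taylor expansion of \eqref{eqn:cos}; this is the reason for the choice of $z$. As $(1+v)^4\ll e^{v/2}$, the claim follows in this range.

Now suppose that $v>\sqrt y$. We have $p(n-h)\ll e^{y-v}$. For $h<n$ this follows from \eqref{eqn:HR} and $y_{n-h}\leq y-v$, for $h=n$ it follows from $tn\leq y$, and for $h>n$ it is trivial. Hence
\[
\frac{p(n-h)}{p(n)}\ll y^2e^{-v}\leq v^4e^{-v}\ll e^{-3v/4}.
\]
The expression \eqref{eqn:cos} is also $O(e^{-3v/4})$. This suffices, because $e^{-v/4}\leq e^{-\sqrt y/4}\ll1/n$.
\end{proof}

Multiplying by arbitrary coefficients $c_h$ and summing over $h$ gives the following.

\begin{corollary}\label{cor:transfer}
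Let $F(q)=\sum_{h\geq0}c_hq^h$ have complex coefficients, which may depend on $n$, and suppose that $\|F\|:=\sum_{h\geq0}|c_h|e^{-th/2}$ is finite. Then the coefficient of $q^n$ in $P(q)F(q)$ is
\[
p(n)\left(\frac{F(e^{-z})+F(e^{-\bar z})}{2}+O\left(\frac{\|F\|}{n}\right)\right).
\]
\end{corollary}

\section{Asymptotics for the Lambert series}\label{sec:Lambert}

We will use Corollary \ref{cor:transfer} with $F(q)=L_a(e^w;q)$. The next lemma supplies its norm and its two values.

\begin{lemma}\label{lem:Lambert}
Let $a\in\{1,3\}$, and let $w$ be a complex number with $|w|=t/4$. Then $\|L_a(e^w;\cdot)\|\ll1$, and for $\zeta\in\{z,\bar z\}$ we have
\[
L_a\left(e^w;e^{-\zeta}\right)=\varphi\left(\frac w\zeta\right)\left(1-\frac{aw^2}{2\zeta}\right)+O\left(\frac1n\right).
\]
\end{lemma}

\begin{proof}
Pairing the terms $j$ and $-j$ in \eqref{eqn:L} gives
\[
L_a(e^w;q)=1+(2-2\cosh w)\sum_{j\geq1}\frac{(-1)^jq^{j(aj+1)/2}(1+q^j)}{(1-e^wq^j)(1-e^{-w}q^j)}.
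\]
Expand the denominators as geometric series. Since $|e^{\pm w}|\leq e^{tj/4}$ and $j(aj+1)/2\geq j$, we obtain
\[
\|L_a(e^w;\cdot)\|\ll1+t^2\sum_{j\geq1}\frac{e^{-tj/2}}{(1-e^{-tj/4})^2}
=1+\sum_{j\geq1}\frac{t^2}{(e^{tj/4}-1)^2}\leq1+\sum_{j\geq1}\frac{16}{j^2}.
\]

For the second claim put $s:=w/\zeta$ and $T:=t^{-1/2}$. Since $\zeta/t\to1$, we may assume that $0<|s|\leq1/3$ and $|\zeta-t|\leq t/2$. Consider
\[
f(u):=\frac{\pi}{\sin\pi u}\cdot e^{-a\zeta u^2/2}\cdot\frac{\sinh(w/2)}{\sinh((w-\zeta u)/2)}.
\]
Its residue at an integer $j$ is exactly the $j$-th term of $L_a(e^w;e^{-\zeta})$ in \eqref{eqn:L}. Its other poles are the points $s+2\pi i\ell/\zeta$ with $\ell\in\Z$. Those with $\ell\neq0$ satisfy $|\im u|\geq T+1$, because $\re(1/\zeta)\sim T^2$.

We integrate $f$ around the rectangle $|\re u|\leq J+\frac12$, $|\im u|\leq T$, where $J$ is a positive integer. At a boundary point $u=\sigma+i\tau$, the three factors of $f$ are bounded as follows.
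\begin{enumerate}
\item The first is $O(1)$ on the vertical sides and $O(e^{-\pi T})$ on the horizontal sides.
\item The second is $O(e^{-t\sigma^2/4})$, since
\[
\re(\zeta u^2)\geq t\re(u^2)-\frac t2|u|^2=\frac t2(\sigma^2-3\tau^2)\geq\frac{t\sigma^2-3}{2}.
\]
\item The third is $O(1)$. Indeed, $u$ has distance at least $1$ from every point $s+2\pi i\ell/\zeta$. The elementary inequality $|\sinh\omega|\geq\frac2\pi\dist(\omega,\pi i\Z)$ therefore shows that the denominator has modulus at least $|\zeta|/\pi$, while the numerator is $O(t)$.
\end{enumerate}
As $J\to\infty$ the integrals over the vertical sides tend to zero, and the horizontal sides contribute $O(Te^{-\pi T})=O(1/n)$. The poles in the strip $|\im u|\leq T$ are the integers and $s$, so the residue theorem yields
\begin{align}\label{eqn:residue}
L_a\left(e^w;e^{-\zeta}\right)&=-\operatorname*{Res}_{u=s}f(u)+O\left(\frac1n\right)\\
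&=\varphi(s)\,e^{-aw^2/(2\zeta)}\,\frac{\sinh(w/2)}{w/2}+O\left(\frac1n\right).\notag
\end{align}
Here $\varphi(s)=O(1)$, the exponential is $1-aw^2/(2\zeta)+O(t^2)$, and the last factor is $1+O(t^2)$. This proves the claim.
\end{proof}

\begin{remark}
The two statistics are distinguished in \eqref{eqn:residue} only by the factor $e^{-aw^2/(2\zeta)}=1+O(n^{-1/2})$. This is why their moments agree in the first term and differ in the second. The common factor $\varphi$ is the moment generating function of the logistic law, which was identified as the limiting distribution in \cite{DJR}.
\end{remark}

\section{Moment asymptotics and the proof of Theorems \ref{thm:crank} and \ref{thm:rank}}\label{sec:proof}

It is convenient to state both theorems first with the moments divided by $p(n)$. Implied constants may now depend on $k$.

\begin{theorem}\label{thm:normalized}
For $a\in\{1,3\}$ and each integer $k\geq0$,
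\[
\frac1{p(n)}\sum_{m\in\Z}m^{2k}\calN_a(m,n)
=\frac{\xi_{2k}}{2}X^{2k}+\frac{\kappa_{a,k}}{2\pi}X^{2k-1}+O\left(n^{k-1}\right),
\]
where
\[
\kappa_{a,k}:=-3(2k)(2k-3)\xi_{2k}-\frac a4(2k)(2k-1)\xi_{2k-2}.
\]
\end{theorem}

\begin{proof}
By \eqref{eqn:gen}, Corollary \ref{cor:transfer}, and Lemma \ref{lem:Lambert}, the function
\[
\frac1{p(n)}\sum_{m\in\Z}\calN_a(m,n)e^{mw}
-\frac12\sum_{\zeta\in\{z,\bar z\}}\varphi\left(\frac w\zeta\right)\left(1-\frac{aw^2}{2\zeta}\right)
\]
is $O(1/n)$ on the circle $|w|=t/4$. It is holomorphic for $|w|<|z|$, so by Cauchy's inequality its $2k$-th derivative at $0$ is $O(t^{-2k}/n)=O(n^{k-1})$. In view of \eqref{eqn:phi}, this says that the left side of the theorem equals
\begin{equation}\label{eqn:moment}
\frac{\xi_{2k}}{2}\re\left[(2\pi/z)^{2k}\right]
-\frac{a}{8\pi}(2k)(2k-1)\xi_{2k-2}\re\left[(2\pi/z)^{2k-1}\right]+O\left(n^{k-1}\right).
\end{equation}
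We have $2\pi/z=X/(1+\delta)$ with $\delta:=-2/y+i/\sqrt y$. Here $\re\delta=-2/y$ and $\re(\delta^2)=-1/y+O(1/n)$, while $\re(\delta^3)$ and $|\delta|^4$ are $O(1/n)$. For fixed $r$ the binomial series thus gives
\begin{align*}
\re\left[(2\pi/z)^{r}\right]
&=X^r\left(1+\frac{2r}{y}-\frac{r(r+1)}{2y}+O\left(\frac1n\right)\right)\\
&=X^r-\frac{3r(r-3)}{\pi}X^{r-1}+O\left(X^{r-2}\right).
\end{align*}
Inserting the cases $r=2k$ and $r=2k-1$ into \eqref{eqn:moment} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:crank} and \ref{thm:rank} and Corollary \ref{cor:conj}]
The two Bessel functions are elementary:
\[
I_{1/2}(y)=\sqrt{\frac{2}{\pi y}}\,\sinh y,\qquad
I_{3/2}(y)=\sqrt{\frac{2}{\pi y}}\left(\cosh y-\frac{\sinh y}{y}\right).
\]
Comparison with \eqref{eqn:HR} shows that
\begin{align}
p(n)&=2\pi X^{-3/2}I_{3/2}(y)+O\left(n^{-2}e^y\right),\label{eqn:p32}\\
p(n)&=2\pi X^{-3/2}I_{1/2}(y)+O\left(n^{-3/2}e^y\right).\label{eqn:p12}
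\end{align}
Multiply the formula of Theorem \ref{thm:normalized} by $p(n)$, using \eqref{eqn:p32} in the first term, \eqref{eqn:p12} in the second, and $p(n)\ll e^y/n$ in the third. The result is
\[
\sum_{m\in\Z}m^{2k}\calN_a(m,n)
=\pi\xi_{2k}X^{2k-3/2}I_{3/2}(y)+\kappa_{a,k}X^{2k-5/2}I_{1/2}(y)+O\left(n^{k-2}e^y\right).
\]
Since $\kappa_{1,k}=\widetilde\xi_{2k}$ and $\kappa_{3,k}=\widetilde\lambda_{2k}$, this is Theorem \ref{thm:crank} for $a=1$ and Theorem \ref{thm:rank} for $a=3$.

Finally, for $k\geq1$ we have $\kappa_{1,k}-\kappa_{3,k}=k(2k-1)\xi_{2k-2}>0$. Theorem \ref{thm:normalized} and $X\sim\sqrt{24n}$ therefore give
\begin{align*}
\frac{M_{2k}(n)}{p(n)}&\sim\frac{N_{2k}(n)}{p(n)}\sim\frac{\xi_{2k}}{2}(24n)^k=\alpha_{2k}n^k,\\
\frac{D_{2k}(n)}{p(n)}&\sim\frac{k(2k-1)\xi_{2k-2}}{2\pi}(24n)^{k-1/2}=\beta_{2k}n^{k-1/2}.
\end{align*}
Together with \eqref{eqn:p12}, this proves Corollary \ref{cor:conj}.
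\end{proof}

\end{document}
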